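\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Linear escape of Gaussian random walks]{Every exhaustive Gaussian random walk on $\Ham(S^2)$ escapes linearly in Hofer's metric}
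\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawid showed that, in the presence of a Hofer-Lipschitz quasimorphism, an exhaustive Gaussian random walk on the Hamiltonian diffeomorphism group has expected Hofer norm at least of order $\sqrt n$ after $n$ steps. He asked whether the growth is in fact faster. We prove that on the two-sphere every such walk escapes with positive linear speed, which is the optimal order. If the speed were zero, Floer theory in symmetric products of many different degrees would produce an equidistributed braid that follows the walk and is almost trivial. We rule out such a braid using the hyperbolic geometry of balanced curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the speed at which a random product of Hamiltonian diffeomorphisms moves away from the identity in Hofer's metric. Dawid~\cite{Daw25} constructed random walks whose steps are generated by Gaussian Hamiltonians. In~\cite{Daw26} he proposed their rate of escape as a test of curvature at large scales: growth of order $\sqrt n$ signals flatness, and growth of order $n$ signals negative curvature. We determine this order on the two-sphere, for all of his exhaustive walks.

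\subsection{Main results}
Suppose that $\Ham(M,\omega)$ carries a non-trivial homogeneous Hofer-Lipschitz quasimorphism. The main theorem of~\cite{Daw26} says that the walk $\Phi_n$ of any centered, autonomously exhaustive law-defining datum satisfies $\E\|\Phi_n\|\ge c\sqrt n$, where $\|\cdot\|$ is the Hofer norm. For centered commutative data, Dawid also proves an upper bound of order $\sqrt n$. For exhaustive data he leaves open the whole range between $\sqrt n$ and the trivial bound $n$, and reports experiments on the torus that point towards linear growth. We close this gap on the sphere.

\begin{theorem}\label{thm:main}
Let $H_1,H_2,\dots$ be independent samples of a Gaussian measure of full support on the space $C_0^\infty(S^2)$ of smooth functions of mean zero, for instance the measure of an autonomously exhaustive law-defining datum. Put $\Phi_n=\phi^1_{H_n}\circ\dots\circ\phi^1_{H_1}$. Then there is a constant $\ell>0$ such that
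\[
\E\|\Phi_n\|\ge \ell n\quad\text{for all }n,
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\|\Phi_n\|}{n}=\ell\quad\text{almost surely}.
\]
\end{theorem}

The measure need not be centered, and there is no condition on the size or the decay of its covariance. The proof is two-dimensional. We obtain no improvement for the higher-dimensional manifolds covered by~\cite{Daw26}.

The closest earlier result is due to Polterovich and Shelukhin~\cite[Corollary 8.3]{PS26}. They construct two particular elements of $\Ham(S^2)$ for which the simple random walk has positive speed. These elements preserve a link of four circles, so every word in them has a braid type. Floer theory in $\Sym^4(S^2)$ bounds the Hofer norm from below by the number of half twists needed to undo this braid, and a count of non-crossing matchings by Gadgil and Krishnapur~\cite{GK23} completes the argument. Both ideas reappear below. The new difficulty is that Gaussian steps preserve no common link. Floer theory still selects a braid of trajectories, but a priori this braid may retain no information about the walk.

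We overcome this by making the selected strands equidistribute. As in Irie's work on Reeb orbits~\cite{Iri21}, their distribution is read off from the response of spectral invariants to perturbations. In degree about $2^l$ we can only afford perturbations of size about $2^{-l}$, and for a single $l$ we have no useful control at that scale. The following inequality gives control on average over $l$. Its proof is inspired by Tao's entropy decrement argument~\cite{Tao16}.

\begin{theorem}\label{thm:gauss}
Let $A,D\ge2$ and let $g$ be a standard Gaussian vector in $\R^D$. Let $l$ range over $J$ distinct integers with $2^l\ge(AD)^{10}$, and let $f_l\colon\R^D\to\R$ be $2^l$-Lipschitz with $|f_l(x)|\le A(1+|x|)$. Then, for an absolute constant $C$,
\[
\E\sup_{|z|\le1}\frac1J\sum_l\bigl(f_l(g+2^{-l}z)-f_l(g)\bigr)\le C\Bigl(\frac{\log(AD)}{\sqrt J}+\frac1{\sqrt D}\Bigr).
\]
\end{theorem}

Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:prob}. In Section~\ref{sec:floer} we assume that the speed is zero and construct an equidistributed braid that follows the walk. It bounds a disc with few singularities per strand, although their total number is large. Section~\ref{sec:fill} explains how to cut this disc into pieces and forget most of the strands. In Section~\ref{sec:proof} this produces a non-crossing family of cancellations between stretches of the walk. The quasimorphisms of Jia and Webb~\cite{JW25} show that so many cancellations are very unlikely.

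\section{Preliminaries}
By Moser's theorem and rescaling, we may take $\omega$ to be the round area form of total area one. We use the standard complex structure and the convention $\omega(X_H,\cdot)=-dH$. The equator is denoted by $E$, and $W_1$ is the Wasserstein distance between probability measures on $S^2$. The letters $C,c$ stand for positive constants that may change from line to line.

\subsection{Law-defining data and the random walk}
An autonomous law-defining datum specifies a random function $H=\sum_i e^{-\mathfrak r\lambda_i/2}Z_ie_i$. Here $\mathfrak r>0$, the $e_i$ are the non-constant eigenfunctions of a compatible metric, the $\lambda_i$ are their eigenvalues, and the $Z_i$ are Gaussian variables. We always take the $Z_i$ to be independent. The datum is \emph{autonomously exhaustive} if every $Z_i$ has positive variance~\cite[Definition 3.2]{Daw25}. The law of $H$ is then Gaussian with full support in $C_0^\infty(S^2)$.

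We use three standard properties of such a law. Every $\|H\|_{C^r}$ has finite moments of all orders. The Cameron--Martin space is dense. For each finite-dimensional subspace $Z$ of it, $H=g+H'$ with $g$ a standard Gaussian vector in $Z$ and $H'$ independent of $g$.

By Kingman's theorem, $\|\Phi_n\|/n$ converges almost surely to $\ell=\inf_n\E\|\Phi_n\|/n$. Thus Theorem~\ref{thm:main} amounts to $\ell\ne0$.

Write $\Phi_{i,i'}=\Phi_{i'}\Phi_i^{-1}$. Fix a smooth $1$-periodic function $\tau\ge0$ of mean one, supported in $(\frac13,\frac23)+\Z$. The Hamiltonian $G_t=\tau(t)H_{\lceil t\rceil}$ generates $\Phi_n$ at time $n$.

\subsection{Quasimorphisms from Floer theory}
For $l\ge2$ put $k=2^l-2$ and $\eta=2^{-l-2}$. Let $\underline L_l$ be the union of the horizontal circles below which the area is $(i+\frac12)2^{-l}$, for $1\le i\le k$. This link is $\eta$-monotone in the sense of~\cite{CGHMSS22}. Links with different $l$ are disjoint.

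Let $\Delta\subset\Sym^k(S^2)=\CP^k$ be the diagonal, and let $\omega_k$ be the current induced by the product form. For a function $f$ on $S^2$ put $\hat f=\sum_i f(x_i)$. Let $c_l$ be $k$ times the link spectral invariant of $\underline L_l$. The following is contained in~\cite[Theorem 1.13 and Section 7]{CGHMSS22}.

\begin{theorem}[Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith]\label{thm:link}
\leavevmode
\begin{enumerate}
\item The function $c_l$ is $k$-Lipschitz for the norm $\int\|G_t\|_\infty dt$. It defines a quasimorphism of defect at most $2$ on $\widetilde{\Ham}(S^2)$. Its homogenization $\mu_l$ descends to $\Ham(S^2)$, and $|\mu_l(\phi)|\le k\|\phi\|$.
\item Given $G$, let $U$ be a sufficiently small neighborhood of $\Delta$. Let $\Omega$ be a K\"ahler form that equals $\omega_k$ outside $U$ and has relative class $\omega_k+\eta[\Delta]$. Then the torus $\Sym\underline L_l$ is monotone with non-zero Floer homology, and $c_l(G)$ is the spectral invariant of its unit for any smooth Hamiltonian equal to $\hat G$ outside $U$.
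\end{enumerate}
\end{theorem}

The choices in (2) are immaterial. Two such forms differ by a Moser isotopy supported in $U$, and changing the Hamiltonian in $U$ does not change its action spectrum. We write $c_l(H_1,\dots,H_m)$ for the invariant of $G|_{[0,m]}$.

\begin{lemma}\label{lem:bound}
There are $C$ and $r$, independent of $l$ and $m$, with $|c_l(H_1,\dots,H_m)|\le C\sum_i(1+\|H_i\|_{C^r})$. If $\ell=0$, then $|\E\, c_l(H_1,\dots,H_m)|\le2$.
\end{lemma}
\begin{proof}
The group $\Ham(S^2)$ is perfect~\cite{Ban78}, and the defects of the $\mu_l$ are uniformly bounded. Hence $\sup_l|\mu_l(\phi)|$ is finite for each $\phi$. By Baire's theorem it is bounded on an open set of time-dependent Hamiltonians, and then on a neighborhood of zero by the defect bound. Homogeneity gives $|\mu_l(\phi_H^1)|\le C(1+\|H\|_{C^r})$ for autonomous $H$, which implies the first claim.

The sum of $c_l$ over $N$ consecutive blocks of $m$ steps has absolute value at most $k\|\Phi_{Nm}\|+2N$. Take expectations and let $N\to\infty$ to get the second claim.
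\end{proof}

\subsection{Quasimorphisms from balanced curves}
The following is~\cite[Theorem 1.2]{JW25} with balance parameter $1/20$.

\begin{theorem}[Jia--Webb]\label{thm:JW}
There is an infinite-dimensional space of $C^0$-continuous homogeneous quasimorphisms on $\Ham(S^2)$ that vanish on the stabilizer of every simple closed curve whose two sides have area at least $1/20$.
\end{theorem}

We denote by $Q\colon\Ham(S^2)\to\R^d$ a vector of $d$ linearly independent such quasimorphisms. The number $d$ is an absolute constant, chosen in Section~\ref{sec:proof}. We do not need $Q$ to be Hofer-Lipschitz.

\section{Two probabilistic estimates}\label{sec:prob}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $z=z(g)$ be a measurable maximizer, and let $\xi,\xi'$ be further independent standard Gaussian vectors. Put
\[
\Psi_l(\sigma)=\E f_l\bigl(g+2^{-l}(z+\sigma\xi+\sigma\xi')\bigr),\qquad \sigma_1=AD .
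\]
The Lipschitz bound gives $|\Psi_l(1/\sigma_1)-\Psi_l(0)|\le C/\sqrt D$.

Given $g$, the $\chi^2$-divergence of $z+\sigma_1(\xi+\xi')$ from $\sigma_1(\xi+\xi')$ is at most $\sigma_1^{-2}$. By Cauchy--Schwarz, deleting $z$ changes $\Psi_l(\sigma_1)$ by at most $CA\sqrt D/\sigma_1$. The argument of $f_l$ then has the law of $(1+2^{1-2l}\sigma_1^2)^{1/2}g$. Using the Lipschitz bound again, $|\Psi_l(\sigma_1)-\E f_l(g)|\le C/\sqrt D$.

It remains to bound $\Psi_l'(\sigma)$ for fixed $\sigma\in[1/\sigma_1,\sigma_1]$. Put $Y=z+\sigma\xi$ and $s_l=2^{-l}\sigma$. Let $\mathcal I(s)$ be the Fisher information of $g+s\xi'$ conditional on $Y$, so that
\[
s^2\mathcal I(s)=\E\bigl|\E[\xi'\mid g+s\xi',Y]\bigr|^2 .
\]
By the symmetry between $\xi$ and $\xi'$ we have $\Psi_l'(\sigma)=2^{1-l}\E\langle\nabla f_l,\xi'\rangle$. The gradient is evaluated at a function of $(g+s_l\xi',Y)$. Hence $|\Psi_l'(\sigma)|^2\le4s_l^2\mathcal I(s_l)$.

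By de Bruijn's identity, the conditional entropy $h(g+s\xi'\mid Y)$ has derivative $s\mathcal I(s)$. This entropy is at most $h(g)+Ds^2/2$. It is at least $h(g)-1/(2\sigma^2)$, because the mutual information of $g$ and $Y$ is at most $1/(2\sigma^2)$. Since $\mathcal I$ is non-increasing and $Ds_l^2\le\sigma^{-2}$,
\[
\sum_l|\Psi_l'(\sigma)|^2\le C\sum_l\int_{s_l/2}^{s_l}s\,\mathcal I(s)\,ds\le\frac C{\sigma^2}.
\]
Thus $J^{-1}\sum_l|\Psi_l'(\sigma)|\le C/(\sigma\sqrt J)$. Integrating over $\sigma$ completes the proof.
\end{proof}

The second estimate adapts the symmetric chain proof of the Littlewood--Offord inequality~\cite{Kle65}.

\begin{lemma}\label{lem:LO}
For all $y\in\R^d$ and $R\ge1$ we have $\Prob[\,|Q(\Phi_n)-y|\le R\,]\le C(R/\sqrt n)^d$.
\end{lemma}
\begin{proof}
Choose $\psi_1,\dots,\psi_d$ with linearly independent vectors $Q(\psi_a)$, replace them by high powers, and put $\psi_0=\id$. Autonomous maps generate $\Ham(S^2)$ by~\cite{Ban78}, the support is full, and $Q$ is continuous. So for some $n_0$ each event $|Q(\Phi_{n_0})-Q(\psi_a)|<1$ has positive probability. Let $\pi_a$ be the corresponding conditional law of $\Phi_{n_0}$.

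We may sample the walk so that each block of $n_0$ steps is, with probability $c$, a \emph{switch of type $a$}, for each $1\le a\le d$. In a switch, a fair coin chooses between a sample of $\pi_0$ and a sample of $\pi_a$. Condition on everything except the coins. Outside an exponentially unlikely event there are at least $cn$ switches of each type.

Turning on a switch of type $a$ changes $Q(\Phi_n)$ by $Q(\psi_a)$, with an error depending only on the defect. Decompose the cube of coins of each type into symmetric chains. If the powers were high enough, two points in a product of $d$ chains have values of $Q$ at least as far apart as their Hamming distance. So at most $CR^d$ points of each product lie in the event. The number of products is at most $Cn^{-d/2}$ times the number of outcomes of the coins.
\end{proof}

\section{Equidistributed braids from Floer theory}\label{sec:floer}

A \emph{configuration} is a finite set $P\subset S^2$ with a probability measure, also denoted by $P$, whose atoms have weight at most $1/100$. A \emph{braid} is a piecewise smooth path of configurations in which each strand keeps its weight. We write $\langle\cdot\rangle$ for the weighted sum over strands, or over ordered pairs of distinct strands.

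Let $v(x,y)\le0$ be the logarithm of the chordal distance, normalized to have diameter one. Let $\Theta=-dv\circ I$ be the conjugate form on $S^2\times S^2$. Then
\begin{equation}\label{eq:PL}
d\Theta=2\pi\bigl([\mathrm{diagonal}]-\omega\oplus\omega\bigr).
\end{equation}
For two strands put $\rho=|\Theta(\dot x,\dot y)|+|\dot x|+|\dot y|$.

The construction depends on a finite-dimensional subspace $Z$ of the Cameron--Martin space and on integers $p,J,N$. Put
\[
K=2^{100pJ},\qquad S=\sqrt K,\qquad m=J^{100},\qquad n=Nm .
\]
We let $N\to\infty$ first, then $J\to\infty$, then $p\to\infty$, and finally let $Z$ increase to a dense subspace. The symbol $o(1)$ denotes a deterministic bound that tends to zero in this iterated limit. Statements about the walk hold with probability tending to one as $N\to\infty$. Constants $C$ are independent of these parameters unless we indicate otherwise.

\begin{proposition}\label{prop:braid}
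Assume $\ell=0$. Then there is a closed braid $(P_t)_{t\in\R/n\Z}$, with weights in $[K^{-3/2},K^{-1}]$, that has the following properties.
\begin{enumerate}
\item[(a)] We have $\int_0^n\langle|\dot x-X_{G_t}(x)|\rangle\,dt=o(n)$ and $\sum_{i=1}^nW_1(P_i,\omega)=o(n)$.
\item[(b)] For every $\Lambda\ge1$ we have $\int_0^n\langle(\rho-\Lambda)_+\rangle\,dt\le(C/\Lambda+o(1))\,n$.
\item[(c)] The braid extends over a disc with finitely many punctures, around each of which the monodromy is a half twist or a full twist of two strands. The weights of the exchanged strands, summed over the half twists, total at most $Cnm^{-1/3}$. The products of the two weights, summed over the full twists, total $o(n)$.
\end{enumerate}
\end{proposition}

\subsection{Multivalued solutions of Floer's equation}
Attach a disc to the half-cylinder $[0,\infty)\times\R/n\Z$, which has coordinates $(s,t)$ and complex coordinate $t+is$. Cut the result open along the $N$ slits $[1,\infty)\times m\Z$. We obtain a disc $\Sigma$ with $N$ strip-like ends, one for each block of $m$ steps.

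Let $F_t=\tau(t)F_{\lceil t\rceil}$ with $F_1,\dots,F_n\in Z$. Let $\gamma(s)$ increase from $0$ for $s\le S$ to $1$ for $s\ge S+1$. On the half-cylinder put $\cK=(G_t+\gamma(s)F_t)\,dt$. Extend $\cK$ over the attached disc, independently of $F$, so that its curvature $R_\cK$ satisfies $\int\max|R_\cK|\le\|\Phi_n\|+C$ there. To do this, cut off a nearly shortest Hamiltonian in the homotopy class of $G$, and join it to $G$ by a flat connection on an annulus. The constant accounts for $\pi_1(\Ham(S^2))=\Z/2$.

For a local solution $x$ of $(dx-X_\cK)^{0,1}=0$ with values in $S^2$, the energy density is
\begin{equation}\label{eq:energy}
e_x=x^*\omega-d(\cK(x))+R_\cK(x).
\end{equation}

\begin{proposition}\label{prop:curve}
There is a continuous map $u\colon(\Sigma,\partial\Sigma)\to(\Sym^k(S^2),\Sym\underline L_l)$ that meets $\Delta$ in isolated points of positive multiplicity, whose $k$ branches solve Floer's equation elsewhere, and such that
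\begin{equation}\label{eq:curve}
\cE(u)+\eta\,u\cdot\Delta+\iint\gamma'(s)\hat F_t(u)\,ds\,dt\le\sum_{\mathrm{blocks}}c_l(G+F)+k(\|\Phi_n\|+C).
\end{equation}
Here $\cE(u)$ is the total energy of the branches.
\end{proposition}
\begin{proof}
The functions $\hat f$ are not smooth along $\Delta$, so we approximate them. As currents, $\omega_k\ge c_k\,\omega_{FS}$ and $d\hat f\wedge d^c\hat f\le k\|df\|_\infty^2\,\omega_k$. Average $\omega_k$ and $\hat f$ over $PU(k+1)$, against a smooth probability density concentrated near the identity. This makes them smooth and preserves both inequalities, the second by Cauchy--Schwarz. Away from $\Delta$ the averages and their potentials converge smoothly. We may therefore patch them to the original objects outside a given neighborhood $U$ of $\Delta$, losing at most a factor of two in the inequalities.

Now add $\eta$ times a semipositive form that is dual to $\Delta$ and supported in $U$. Such a form is obtained from a regularized maximum of the logarithmic norm of the discriminant and a very negative constant. We get a form $\Omega$ as in Theorem~\ref{thm:link} and a smooth connection $\cK^U$. Its vector fields and curvature are bounded independently of $U$, and it is flat for $s\ge S+1$.

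The domain $\Sigma$ with this connection defines the $N$-fold product from the Floer homologies of the blocks to the quantum homology of the torus; see~\cite{LZ18} for the monotone theory. This product sends the units to the unit, which is non-zero. Apply it to cycles realizing the spectral invariants, and use Gromov compactness to remove the auxiliary perturbations. We obtain a solution $u_U$, for the standard complex structure, whose topological energy satisfies
\[
\int_\Sigma u_U^*\Omega-d(\cK^U(u_U))\le\sum_{\mathrm{blocks}}c_l(G+F).
\]
Bubbles and broken strips have been discarded, since they contribute non-negatively.

Let $U$ shrink. On compact sets, both $\|\bar\partial u_U\|_\infty$ and the Fubini--Study energy are bounded uniformly in $U$. The usual bubbling and removal of singularities arguments need only these two bounds. So a subsequence converges, away from finitely many points, to a map $u$ of class $W^{1,q}_{\mathrm{loc}}$ with $q>2$. Off $\Delta$ the convergence is smooth and the branches solve Floer's equation.

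In a local chart two branches satisfy $|\bar\partial(x-y)|\le C_\cK|x-y|$. Hence the discriminant $f$ of $u$ satisfies $|\bar\partial f|\le C_{\cK,k}|f|$ almost everywhere. It does not vanish on $\partial\Sigma$, so by the similarity principle its zeros are isolated and positive.

Take a large compact part of $\Sigma$, with small neighborhoods of the bubble points removed, whose boundary avoids $u^{-1}(\Delta)$. On it, $\int u_U^*\Omega$ tends to the area of the branches plus $\eta\,u\cdot\Delta$. The remaining ends have non-negative topological energy. On the small neighborhoods it is bounded below by a constant times minus their area. Now~\eqref{eq:energy} gives~\eqref{eq:curve}, because the curvature on the half-cylinder contributes $-\iint\gamma'\hat F_t(u)$.
\end{proof}

\subsection{Choosing the solutions}
Assume $\ell=0$. For each \emph{color} $a\in\{1,\dots,p\}$ let $l$ range over the $J$ integers in $(100pJ+(a-1)J,\,100pJ+aJ]$. Then $K<2^l\le K^{1.01}$.

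Consider one block and condition on the components $H_i'$. As a function of the $Z$-components, $c_l/(C_Z\sqrt m)$ is $2^l$-Lipschitz on a space of dimension $D=m\dim Z$. By Lemma~\ref{lem:bound} it satisfies the growth condition of Theorem~\ref{thm:gauss}, with a random $A$ of mean at most $C_Zm$. The condition $2^l\ge(AD)^{10}$ fails with probability $o(1)$, and in that case the supremum in the theorem is at most one. Since $\log m=o(\sqrt J)$, the theorem and Lemma~\ref{lem:bound} give
\[
\E\sup_{|z_1|,\dots,|z_m|\le1}\frac1J\sum_lc_l\bigl((H_i+2^{-l}m^{-1/2}z_i)_{i\le m}\bigr)\le o(\sqrt m).
\]

Apply the law of large numbers to these suprema. For every color and \emph{every} sequence $z_1,\dots,z_n$ in the unit ball of $Z$, there is then an $l$ such that, with $F_i=2^{-l}m^{-1/2}z_i$, the right side of~\eqref{eq:curve} is at most $o(n/\sqrt m)$. Call the resulting solution $u_a$ and its degree $k_a$. Let $\bar P^a_i$ be the average of its empirical probability measure over $[S,S+1]\times[i-1,i]$, with weight $\gamma'(s)\tau(t)$. Then
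\begin{equation}\label{eq:small}
\cE(u_a)\le nm^{-1/3},\qquad u_a\cdot\Delta\le k_anm^{-1/3},\qquad\sum_i\bar P_i^a(z_i)\le o(n).
\end{equation}
The last bound holds already as $J\to\infty$ with $Z$ and $p$ fixed.

Regard $\bar P_i^a|_Z$ as a vector $y_i^a\in Z$, of norm at most $C_Z$. Choose the solutions in turn, using $z_i=(y_i^1+\dots+y_i^{a-1})/(pC_Z)$ for color $a$. Expanding the square gives $\sum_i|y_i^1+\dots+y_i^p|^2\le2pC_Z^2n$ for large $J$. Give each branch of $u_a$ the weight $1/(pk_a)$. As the spaces $Z$ become dense, the mixtures $\bar P_i=\frac1p\sum_a\bar P_i^a$ satisfy
\begin{equation}\label{eq:avg}
\sum_iW_1(\bar P_i,\omega)=o(n).
\end{equation}
On the attached disc and for $s\le S$, all colors solve the same equation. Their boundary conditions are disjoint, so they meet there in isolated points of positive multiplicity.

\subsection{Nearby strands}
Small energy alone does not stop two nearby strands from winding rapidly around each other. We exclude this by using their separation on the slits.

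Consider the part $\Pi=[1,S]\times[0,m]$ of one block. Let $\lambda$ be the weighted length of the strands over its two slit sides, and $\cE_\Pi$ the weighted energy on it. Put
\[
h=\|G_t\|_{C^2},\qquad B=m+\int_0^mh^2dt+\lambda+K\cE_\Pi .
\]

\begin{lemma}\label{lem:length}
The sum of $\lambda$ over all blocks is at most $Cnm^{-1/3}$. Consequently $\sum(B-Cm)_+=o(n)$.
\end{lemma}
\begin{proof}
We follow Duval's proof of the reverse isoperimetric inequality~\cite{Duv16}. Fix a color, of degree $k$. There is a function $0\le\psi\le C/k$ on $S^2$ that equals the distance to the link near the link and has Laplacian at least $-Ck$.

Near a slit, $\cK$ vanishes. There $\hat\psi(u_a)$ is at most $C$, and its Laplacian is at least $-Ck$ times the energy density. It vanishes on the slit, where its inward derivative is the total speed of the strands. Apply Green's formula with a cutoff equal to one on the part $s\le S$ of each slit. The total length is then at most $Ck\cE(u_a)+CSN$. Weighting and using~\eqref{eq:small} gives the first claim. The second follows from~\eqref{eq:small} and the law of large numbers.
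\end{proof}

Below, $|A|$ denotes the weighted measure of a set $A$ of pairs of strands and times.

\begin{lemma}\label{lem:slice}
In each block there is a slice $\{s\}\times[0,m]$, with $S/3\le s\le2S/3$, on which no two strands meet, $\int\langle|\partial_sx|^2\rangle dt\le B/K$, and
\[
\int_A\rho\le CB\bigl(|A|/m+o(1)\bigr)^{1/2}\qquad\text{for every }A.
\]
\end{lemma}
\begin{proof}
All integrals are weighted integrals over the branched cover of $\Pi$ formed by ordered pairs of distinct strands. The derivative of $v$ along the diagonal lift of a Lipschitz vector field is bounded by a multiple of its Lipschitz norm. Floer's equation therefore shows that the pullback of $\Theta$ is $*dv+O(h)$.

On the slit sides the strands lie on their circles, which are at least $cK^{-1.01}$ apart. There $v\ge-C\log K$, and for each strand the weighted sum of the inverse distances to the others is at most $K^{0.02}$. Combining~\eqref{eq:PL}, \eqref{eq:energy} and positivity of intersections, we get
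\begin{equation}\label{eq:test}
\int\nabla\varphi\cdot\nabla v\le C\int|\nabla\varphi|\,h+CK^{0.02}B\sup\varphi
\end{equation}
for $\varphi\ge0$ vanishing at $s=1$ and $s=S$.

First take $\varphi=\chi(s)(m^2+t^2)$ with $\chi=\sin^4(\pi\frac{s-1}{S-1})$. Its Laplacian is at least $\chi$. After integration by parts, the left side of~\eqref{eq:test} is at least $\int\chi|v|-CmS\log K$. Hence $\int|v|\le CmSB$ over the region $S/4\le s\le3S/4$.

Next put $R=K^{1/4}B/m$, $V=1+|v|/R$ and $\eps=1/100$. Take $\varphi=\chi_1(s)^2V^{-\eps}$, where $\chi_1$ is supported in that region, equals one on $[S/3,2S/3]$, and has derivative $O(1/S)$. This choice is justified by excising small discs around the logarithmic poles of $v$, near which the integral below converges. Absorbing the cross terms by Cauchy--Schwarz gives
\[
\int\chi_1^2V^{-1-\eps}|\nabla v|^2\le C\Bigl(\frac{R^2}{S^2}\int_{\operatorname{supp}\chi_1}V+\int h^2+RK^{0.02}B\Bigr)\le\frac{CSB^2}m .
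\]

By Markov's inequality, some slice has the first two properties of the lemma and satisfies
\[
\int V^{-1-\eps}|\nabla v|^2dt\le CB^2/m,\qquad\int(V-1)\,dt\le Cm^2K^{-1/4}.
\]
Each pair has weight at least $K^{-3}$, and $V\le2$ at $t=0$. Integrating $\partial_tV^{(1-\eps)/2}$ along one pair therefore gives $V\le K^5$ on the slice. So $\int_AV^{1+\eps}\le4|A|+2K^{0.05}\int(V-1)\le4|A|+o(m)$. Since $\rho\le C(|\nabla v|+h+|\partial_sx|+|\partial_sy|)$, Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
Join consecutive slices by going around the slit between them. The resulting loop bounds a disc in $\Sigma$.

Along a slit, each strand moves on its own circle. Homotope this motion so that the strands move monotonically, one at a time. Suppose $x$ makes at most one turn around a circle of radius $r$, while $y$ rests at distance $r'$ from that circle. This contributes at most $C\min(1,r/r')$ to $\int\rho$, and the weighted sum over $y$ is at most $C\min(1,r\log K)$. By Lemma~\ref{lem:length}, the slits contribute at most $CN+Cnm^{-1/3}\log K=o(n)$ to $\int\langle\rho\rangle$. We insert these motions near the times $m\Z$, where $G$ vanishes. This defines $P_t$.

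Summing Lemma~\ref{lem:slice} over the blocks gives $\int_A\rho\le C\sqrt{n|A|}+o(n)$ for every $A$. Taking $A=\{\rho>\Lambda\}$ proves (b). The first part of (a) follows from $|\partial_tx-X_G|=|\partial_sx|$.

The total weighted energy is at most $n/K$. By Cauchy--Schwarz, the strands move on average by $O(\sqrt{S/K})$ between the slices and $[S,S+1]$. Thus~\eqref{eq:avg} also holds with $\bar P_i$ replaced by $\int_{i-1}^i\tau P_t\,dt$.

Let $f$ be a smooth function. Since $df(X_{H_i})$ has mean zero, it follows that $\sum_i|P_i(f)-P_{i-1}(f)|=o(n)$. For any $\sigma>0$, the event $\|H_i\|_{C^1}<\sigma$ has positive probability, so most indices lie within a bounded distance of such a step. At those steps $P_i(f)$ is within $C_f\sigma$ of its time average, up to errors with sum $o(n)$. Hence $\sum_i|P_i(f)-\omega(f)|=o(n)$, which completes (a). As the strands follow the flow, also $\int W_1(P_t,\omega)\,dt=o(n)$.

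At a point where strands meet, the similarity principle shows that each difference of meeting strands is asymptotic to a multiple of a fractional power of the local coordinate. So the local braid is that of a complex curve germ; compare~\cite{MW95}. Perturbing the germ color by color gives half twists within a color and full twists between colors, counted by the local intersection numbers. The bound on the half twists follows from~\eqref{eq:small}.

By~\eqref{eq:PL}, \eqref{eq:energy} and $\|\Phi_n\|=o(n)$, the weighted number of all intersections in the disc is
\[
\int_0^n\Bigl\langle\frac{\Theta(\dot x,\dot y)}{2\pi}+G_t(x)+G_t(y)\Bigr\rangle dt+o(n).
\]
The homotopy on the slits did not change this integral, since $\Theta$ is closed on products of disjoint circles. By (a) and (b), pairs near the diagonal contribute arbitrarily little. For the others we may replace $\dot x,\dot y$ by $X_G$ and the weights by $\omega\times\omega$. The resulting double integral over $S^2\times S^2$ is a rotation-invariant continuous linear functional of $G_t\in C_0^\infty(S^2)$, so it vanishes. All intersections are positive, and (c) follows.
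\end{proof}

\section{Balanced curves and fillings}\label{sec:fill}

\subsection{The graph of balanced curves}
Fix a \emph{threshold} $\eps\in[\frac1{15},\frac1{10}]$. A simple closed curve in the complement of a configuration $P$ is \emph{balanced} if each side has weight at least $\eps$. Let $X(P)$ be the graph of isotopy classes of balanced curves, with edges given by disjointness. It is a punctured version of the graph of~\cite{JW25}, in the spirit of~\cite{BHW22}. We need its hyperbolicity constant to be independent of $P$, and give a surgery proof modeled on~\cite{PrS17}.

\begin{lemma}\label{lem:hyp}
The graph $X(P)$ is connected and $\delta$-hyperbolic for an absolute constant $\delta\ge1$.
\end{lemma}
\begin{proof}
Represent vertices by geodesics of a complete hyperbolic metric on $S^2\setminus P$. Call a finite graph $Y\subset S^2\setminus P$ \emph{heavy} if each complementary region has weight at most $1-\eps$, and \emph{light} otherwise. Let $\mathcal N(Y)$ be the set of vertices that can be made disjoint from $Y$.

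Let $\cL(a,b)$ be the union of the sets $\mathcal N(a'\cup b')$, where $a'\subset a$ and $b'\subset b$ are connected or empty and $a'\cup b'$ is heavy. Each of these sets is connected and has diameter at most three, as one sees from the boundaries of the complementary regions. By~\cite[Proposition 3.1]{Bow14}, three things suffice: $\cL(a,b)$ is bounded when $a,b$ are equal or adjacent, it is connected, and it lies in a bounded neighborhood of $\cL(a,c)\cup\cL(b,c)$ for every $c$. The first is clear.

Subdivide all curves into edges at their intersections. Adding one edge splits at most one region in two. So $\mathcal N(Y)\ne\emptyset$ if $Y$ is heavy and arises from a light graph by adding at most two edges. Start from a heavy pair $(a',b')$ with $\mathcal N\ne\emptyset$. Remove the last edge of $b'$ if the pair stays heavy, and otherwise extend $a'$ by an edge. Consecutive sets $\mathcal N$ are nested and non-empty, and the process ends at $(a,\emptyset)$. Hence $\cL(a,b)$ is connected.

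For the third property, shrink a heavy pair $(a',b')$ until removing one more edge gives a light pair $(a'',b'')$. Grow an arc $c'\subset c$ until $a''\cup c'$ or $b''\cup c'$ is heavy, and let $c''$ be the preceding arc. The three pairwise unions of $a'',b'',c''$ are light, so their large regions have a common part of weight more than $1-3\eps$.

By Mayer--Vietoris, the cycles in the pairwise unions span a subspace of codimension at most one in $H_1(a''\cup b''\cup c'';\Z/2)$. By Alexander duality, the common part therefore meets at most two regions of the triple union. After we restore two edges, some region still has weight at least $(1-3\eps)/4\ge\eps$. Thus $\mathcal N(a'\cup b'\cup c')$ is non-empty. It lies in $\mathcal N(a'\cup b')$ and in $\cL(a,c)\cup\cL(b,c)$.
\end{proof}

Call a stretch of a braid \emph{elementary} if, in some stereographic coordinate, it contains at most one crossing of the real parts of two strands. This property survives forgetting strands.

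\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Balanced round circles are within distance $2$ of each other. After transport along an elementary stretch, they are within distance $4$ of every balanced round circle.
\item Given vertices $c\in X(P)$ and $c'\in X(P')$, every weight-preserving bijection $P\to P'$ extends to an orientation-preserving diffeomorphism taking $c$ to within distance $2$ of $c'$.
\item After a small perturbation, a stretch of a braid splits into at most $1+C\sum_{x\ne y}\int\rho$ elementary ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Two crossing circles cut out a disc of weight at least $1/4$, whose boundary is adjacent to both. An elementary stretch takes a balanced vertical line that avoids the crossing to a vertical line. This proves (1).

For (2), some side of $c$ and some side of $c'$ share points of total weight at least $1/4$. Enclose exactly these points by a curve in each of the two sides, and map one curve to the other.

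For (3), count crossings by averaging over the coordinate $\zeta$, as in~\cite{GG04}. The mean number of crossings of $x$ and $y$ is $\frac1\pi\E\int|d\arg(\zeta(x)-\zeta(y))|$. This form differs from $\Theta$ by at most $C(|\dot x|/d(x,\infty)+|\dot y|/d(y,\infty))$, which is integrable over the choice of the pole.
\end{proof}

We now relate $X(P)$ to $Q$. By Moser's theorem and conjugation invariance, $Q$ is defined for every area form $\omega'$ of total area one. Let $a,b$ be curves whose sides have $\omega'$-area at least $1/20$. Choose an $\omega'$-Hamiltonian map $g$ that takes a bisecting curve disjoint from or equal to $b$ to one disjoint from or equal to $a$. Put $q_{\omega'}(a,b)=Q(g)$.

Two bisecting curves disjoint from $a$ are related by the stabilizer of $a$. So by Theorem~\ref{thm:JW} the following hold, with errors depending only on the defect of $Q$: the function $q_{\omega'}$ is well defined, it satisfies $q(a,c)=q(a,b)+q(b,c)$, and it vanishes on disjoint curves.

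\begin{definition}
A configuration $P$ is \emph{adapted} to $\phi$ if $E$ and $\phi^{-1}E$ are balanced and there is a curve $b$, transverse to $E$ and meeting it, with the following properties. It is within distance $2$ of $\phi^{-1}E$ in $X(P)$. Every region of the complement of $E\cup b$ meets $P$. Finally, $|q_{\omega'}(E,b)-Q(\phi)|\le C_Q$ whenever $\omega'$ is weakly close enough to $P$.
\end{definition}

\begin{lemma}\label{lem:adapt}
For a suitable constant $C_Q$ the following hold.
\begin{enumerate}
\item For each $C^\infty$-compact set of maps $\phi$ there is $\vartheta>0$ such that every configuration $P$ that misses $E\cup\phi^{-1}E$ and satisfies $W_1(P,\omega)<\vartheta$ is adapted to $\phi$.
\item For $i\in\Z/s\Z$ let $P^i$ be adapted to $\phi_i$, and let $h_i\colon(S^2,P^i)\to(S^2,P)$ be a diffeomorphism preserving orientation and weights. Then
\[
\Bigl|\sum_iQ(\phi_i)\Bigr|\le C\sum_i\bigl(1+d_{X(P)}(h_i\phi_i^{-1}E,\,h_{i+1}E)\bigr).
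\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a bisecting curve $b$ close to $\phi^{-1}E$ and transverse to $E$. The same $b$ serves for nearby $\phi$, and it may be perturbed to miss $P$. Both $b$ and $\phi^{-1}E$ avoid a fixed disc of area $1/4$, so only the condition on $q_{\omega'}$ needs proof.

If $\vartheta$ is small, the $\omega'$-areas of the regions of $E\cup b$ are those of a form $\omega''$ that is smoothly close to $\omega$. The form $\omega'-\omega''$ has a primitive that pulls back to zero on $E$ and on $b$. Its Moser isotopy preserves both curves, so $q_{\omega'}(E,b)=q_{\omega''}(E,b)+O(1)$. Finally $\omega''=h^*\omega$ with $h$ close to the identity, and $q_\omega(hE,hb)=Q(\phi)+O(1)$.

(2) The curves $E$ and $b_i$ form no bigon in $S^2\setminus P^i$. So after an isotopy, $h_i$ takes both to geodesics of a fixed hyperbolic metric on $S^2\setminus P$. Join $h_ib_i$ to $h_{i+1}E$ by a shortest path in $X(P)$, represented by geodesics. Choose $\omega'$ very close to $P$, and sum $q_{\omega'}$ around the resulting closed chain of curves.
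\end{proof}

\subsection{Fillings and diagrams}
Put $D_0=100\delta$. All constants in the rest of this section are absolute.

\begin{definition}
A \emph{filling} is a compact oriented surface $\cS$ without closed components, with finitely many interior \emph{singular points} and a bundle of oriented spheres with configurations over their complement. At each singular point we require two things.
\begin{enumerate}
\item The monodromy moves some vertex of $X$ by at most $3D_0$.
\item Some strands and some pairs of strands are \emph{marked}. The monodromy fixes each unmarked strand. It is trivial as a mapping class relative to any set of unmarked strands that contains no marked pair.
\end{enumerate}
A filling is \emph{pure} if its weights are equal, no loop permutes the strands, and no strand is marked.
\end{definition}

Let $r$ be the number of singular points and $\beta$ the first Betti number of $\cS$. Let $\alpha$ be the weight of the marked strands, summed over the singular points. Let $\kappa$ be the probability that two distinct random strands form a marked pair, summed in the same way. In a pure filling with $j$ strands we erase singular points without marks, so that $r\le j^2\kappa$. A singular point can always be \emph{fully marked}: we mark all strands, or all pairs if the filling is pure.

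The graphs $X$ of the fibers form a local system. A \emph{label} at a point of $\cS$ is a vertex of its graph. The \emph{length} of a path with labelled ends is the distance between the labels after transport. A \emph{subdivision} of $\partial\cS$ divides it into edges of length at most $D_0$, and $L$ denotes their number. A \emph{diagram} extends a subdivision to a triangulation, not necessarily simplicial, with edges of length at most $D_0$ and at most one singular point inside each triangle.

Conversely, any assignment of mapping classes to the edges of a labelled triangulation, with these lengths, defines a diagram. The triangles with non-trivial product are singular. In particular, by Lemma~\ref{lem:basic}(2), a cycle of $q$ edges can be \emph{coned off} by $q$ triangles with fully marked singular points.

The next two lemmas preserve purity. The first follows Olshanskii's method of short cuts on surfaces~\cite{Ols89}.

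\begin{lemma}\label{lem:reduce}
Given a filling with subdivided boundary, there is one with the same boundary that has a diagram of at most $C(L+r+\beta)$ triangles. Its Betti number $\beta'$ is at most $\beta$, and each of $r,\alpha,\kappa$ has grown by at most $2(\beta-\beta')$.
\end{lemma}
\begin{proof}
We use two facts about $\delta$-hyperbolic graphs. First, a cycle of $q$ edges of length at most $D_0$ bounds a disc made of at most $Cq$ triangles with such edges. Second, by~\cite[Lemma 25]{Ols91}, a geodesic $q$-gon of perimeter at least $Cq$ has points on two different sides that are at most $D_0/4$ apart and at least $4D_0$ from the ends of these sides.

Work in one component. Consider labelled graphs $\Gamma\supset\partial\cS$ that extend the subdivision and have an open disc as complement. We require each singular point to be a leaf, labelled by a vertex that its monodromy moves by at most $3D_0$. Choose $\Gamma$ of least total length. We may assume that its other interior vertices have valence at least three, so it has at most $C(r+\beta)$ interior edges.

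The complementary disc develops to a geodesic polygon with $q\le L+C(r+\beta)$ sides. There is one side for each boundary edge and each singular point, and two for each interior edge. If the perimeter is less than $Cq$, enclose each singular point in a triangle and apply the first fact.

Otherwise the second fact gives a short arc across the disc, joining points $y\in e$ and $y'\in e'$ of interior edges. It splits the disc in two. If $e\ne e'$, one of the halves into which $y$ divides $e$ separates the two new discs. Exchanging this half for the arc shortens $\Gamma$, which is impossible. So $e=e'$. The segment $[y,y']$ then separates the two discs, and by minimality it has length at most $D_0/4$. Together with the arc, it gives a simple closed curve that crosses $\Gamma$ once and whose monodromy moves a vertex by at most $D_0/2$.

If this curve bounds a disc in $\cS$, merge the singular points inside it into one, and take the union of their transported markings. This shortens $\Gamma$ and does not increase $r$, $\alpha$ or $\kappa$. Otherwise cut along the curve, cap both sides by discs with a fully marked singular point, and discard any closed component. This decreases $\beta$. The process therefore terminates, with the stated bounds.
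\end{proof}

\begin{lemma}\label{lem:cut}
Let $R\ge1$. Keeping the subdivided boundary and without increasing $\beta$, a filling can be replaced by one that has a triangulation with no interior vertices, whose interior edges have length at most $CR$. We call these edges \emph{chords}. Each of $r,\alpha,\kappa$ grows by at most $C(R^{-20}L+R^{-1}r+\beta)$.

If the boundary edges carry masses in $[0,1]$ with sum $T$, and $w\ge100$, then at most $\beta+CT/w$ chords cut the surface into discs of mass at most $w$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reduce}. For $1\le i\le R$, consider the triangles all of whose vertices are at least $i$ edges from the boundary. Glued along their common edges, they form a surface $\cS_i$. Each edge lies in $\partial\cS_i$ for at most one $i$, so some $\partial\cS_i$ has at most $C(L+r+\beta)/R$ edges. Every component of the complement of $\cS_i$ meets $\partial\cS$, so the Betti number of $\cS_i$ is at most $\beta$.

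Repeat this inside $\cS_i$, twenty times in all. Remove the last inner surface and cone off its boundary, which has at most $C(R^{-20}L+(r+\beta)/R)$ edges. Every vertex is now within $CR$ edges of the boundary. Collapsing a forest of shortest edge paths to the boundary gives the required triangulation.

Its dual graph has degree at most three and Betti number at most $\beta$. Delete at most $\beta$ edges to make it a forest. Then repeatedly split off subtrees of mass between $w/4$ and $w$.
\end{proof}

\subsection{Forgetting strands}
Sample $j$ strands according to their weights, conditioned to be distinct, and give them equal weights. These ordered tuples form a covering space of the complement of the singular points. Give each of its components the probability of any one of its tuples. The \emph{mean} of an additive quantity is its sum over the components with these coefficients. Thus each boundary point is covered once in the mean. We keep the coefficients when components are modified.

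\begin{lemma}\label{lem:forget}
Consider a diagram with $A$ triangles and threshold $\eps$, whose boundary edges are elementary stretches labelled by round circles. Let $j\ge100$, and assume that the filling is pure or that all weights are at most $j^{-3}$. Let $\frac1{15}\le\eps'\le\eps-\frac12j^{-1/4}$. Then the sampled boundary braids bound pure fillings of threshold $\eps'$ whose means satisfy
\[
\beta'\le\beta+Cj\alpha,\qquad\kappa'\le2\kappa+Cj\alpha+CAe^{-\sqrt j/2}.
\]
If the filling is pure, $2\kappa$ can be replaced by $\kappa$.
\end{lemma}
\begin{proof}
Lift the edges and labels to the covering. For each edge fix a shortest path in $X$ between its labels. Call a lift \emph{bad} if some curve on this path is not balanced for the tuple. By Hoeffding's inequality, the mean number of bad edges is at most $CAe^{-\sqrt j/2}$.

Replace unbalanced labels by balanced round circles. Boundary edges still have length at most $4$, by Lemma~\ref{lem:basic}(1). On each bad interior edge, use Lemma~\ref{lem:basic}(2) to change the mapping class, keeping its bijection, so that the length is at most $2$.

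Now fill the lifted boundaries of triangles. Cone off those that contain a bad edge or whose tuple contains a marked strand. The latter have mean total number of edges at most $Cj\alpha$, and they account for all the ramification. This bounds $\beta'$. Every other lift is a triangle and inherits the marked pairs contained in its tuple. Their mean contribution to $\kappa'$ is at most $2\kappa$, and at most $\kappa$ in the pure case.
\end{proof}

\section{The Hofer geometry of random walks}\label{sec:proof}

\subsection{Non-crossing cancellations are unlikely}
Let $M_0$ be a large absolute constant, and put $d=12M_0^2$ and $w_1=\log^3K$. Let $w$ be another large parameter.

A \emph{run} is a string $i+1,\dots,i'$ of consecutive steps, and its \emph{value} is $Q(\Phi_{i,i'})$. In a cyclic list of steps, a \emph{cluster of size $w$} is a collection of at most $M_0$ disjoint runs with total length in $[w/M_0,w]$. We use three scales.
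\begin{itemize}
\item A \emph{piece} is a cluster of size $K^{10}$ in the list $1,\dots,n$.
\item A \emph{patch} in a piece is a cyclic list made of at most $M_0$ runs of steps of the piece, with total length in $[w_1/M_0,w_1]$. A step may occur in several of these runs.
\item A \emph{cell} is a cluster of size $w$ in a patch.
\end{itemize}
A cell is \emph{null} if the sum of the values of its runs has norm at most $w^{1/4}$. A patch is null if at least half of it is covered by disjoint, non-crossing null cells. A piece is null if it contains a null patch.

\begin{lemma}\label{lem:rare}
Let $w$ be large, and let $K$ be large in terms of $w$. Then the probability that disjoint, non-crossing null pieces cover at least $n/2$ steps tends to zero as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix a cell and cut its runs at all of their endpoints. One of the resulting intervals has length at least $cw$. Up to a bounded error, the sum of the values is a positive integer multiple of the value of this interval plus an independent term. By Lemma~\ref{lem:LO}, the cell is null with probability at most $Cw^{-d/4}$.

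Covering half of a list of length $T$ takes $s\ge T/(2w)$ clusters of size $w$. If they have $u\le M_0s$ runs in total, there are at most $\binom Tu^2\le(2ew)^{2u}$ choices of the runs and $4^u$ non-crossing partitions of them. So there are at most $(Cw)^{2M_0s}$ such families.

Each step occurs at most $M_0$ times in a patch. By Finner's form of H\"older's inequality~\cite{Fin92}, $s$ given disjoint cells are all null with probability at most $(Cw^{-d/4})^{s/M_0}\le(Cw^{-3M_0})^s$. Summing over families, a patch of length $T$ is null with probability at most $e^{-T/w}$ when $w$ is large.

A piece contains at most $CK^{20M_0}$ patches, so it is null with probability at most $e^{-\log^2K}$. These events are independent for disjoint pieces. The same count of families now bounds the probability in the lemma by
\[
\sum_{s\ge n/(2K^{10})}\bigl((CK^{10})^{2M_0}e^{-\log^2K}\bigr)^s,
\]
which tends to zero.
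\end{proof}

\subsection{The linear lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\ell=0$. We choose $M_0$, then $w$, then a large integer $j_0$, and finally the parameters of Section~\ref{sec:floer}. We show that the event of Lemma~\ref{lem:rare} has probability tending to one.

\smallskip\noindent\emph{Step 1: cutting into pieces.}
The disc of Proposition~\ref{prop:braid} is a filling of threshold $1/10$. Indeed, each twist fixes a balanced curve. We mark the two strands of each half twist and the pair of each full twist. Subdivide the boundary at integer times and into elementary stretches. By Lemma~\ref{lem:basic}(3),
\begin{equation}\label{eq:start}
L+r\le CK^4n,\qquad\alpha\le Cnm^{-1/3},\qquad\kappa=o(n),\qquad\beta=0 .
\end{equation}

Apply Lemma~\ref{lem:cut} with $R=K^5$, using duration as mass. At most $Cn/K^{10}$ chords cut the filling into discs of duration at most $K^{10}$.

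In each disc, replace each chord by a \emph{connecting arc}. This is a braid that induces the same bijection as the chord, in which every strand moves along two generic straight segments in a stereographic coordinate. It has $\int\rho\le C$ for every pair. Cone off the cycle formed by the chord and the connecting arc, which has at most $CK^5$ edges. The bounds~\eqref{eq:start} still hold for the union of the discs.

We call the remaining boundary arcs \emph{true arcs}, and regard time $0$ as an endpoint of them. The whole steps in the true arcs of each disc form a collection of runs. These collections are disjoint and non-crossing.

\smallskip\noindent\emph{Step 2: passing to $j_0$ strands.}
With $j$ strands we use the threshold $\frac1{10}-j^{-1/4}$. Choose $j_1\in[\log^4K,\log^8K]$ of the form $j_0^{2^i}$. Apply Lemmas~\ref{lem:reduce} and~\ref{lem:forget} with $j=j_1$. Since $m=J^{100}$ and $\log K\le100pJ$, we get pure fillings with means $\beta\le n/\log^{20}K$ and $\kappa=o(n)$.

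Next pass repeatedly from $j^2$ strands to $j$ strands, until $j=j_0$. Each time, subdivide the boundary afresh and apply the same two lemmas. By Proposition~\ref{prop:braid}(b), the mean of $L$ is at most $Cj^4n$, and $r\le j^4\kappa$. So the mean of $\kappa$ grows by at most $Cj^4e^{-\sqrt j/2}(n+\kappa)$, plus twice the decrease of $\beta$. These errors are summable. If $j_0$ is large in terms of $w$, we end with means
\begin{equation}\label{eq:end}
r\le j_0^2\kappa\le\bigl(Cj_0^6e^{-\sqrt{j_0}/2}+o(1)\bigr)n\le n/w^2,\qquad\beta\le n/w_1 .
\end{equation}
The boundary of each component lies over a single disc of Step 1. At time $t$ the $j_0$ strands are independent samples of $P_t$, up to an error $o(1)$ in total variation. All counts below are means.

\smallskip\noindent\emph{Step 3: the boundary.}
At integer times and at the ends of true arcs, label the boundary by balanced round circles, using $E$ when it is balanced. Between these points, subdivide along shortest paths in $X$.

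Call the step from $i$ to $i+1$ \emph{faithful} if $[i,i+w]$ lies in a true arc and, for all integers $i'\in[i,i+w]$, the curve $\Phi_{i,i'}^{-1}E$ misses the strands and is transported to the class of $E$ at time $i'$. All but $o(n)$ steps are faithful. Indeed, by Proposition~\ref{prop:braid}(a) and Gr\"onwall's inequality, the sampled strands typically stay within $o(1)$ of true trajectories for $w$ steps. These trajectories start from almost uniform independent points. So they typically keep away from each other, and from $E$ at integer times.

Put $H=H_{i+1}$ and $q=\lceil C(1+\|H\|_{C^1})\rceil$, and let $E'$ bound a polar cap of area $1/4$. The curves $\phi_H^{-a/q}E$ and $\phi_H^{-a/q}E'$, for $0\le a\le q$, form a chain from $E$ to $\phi_H^{-1}E$ in which consecutive curves are disjoint. By Hoeffding's inequality they are all balanced, except for $(Ce^{-cj_0}+o(1))n$ steps. Apart from that many exceptions, every step therefore has at most $2q$ edges.

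For the exceptional steps, the incomplete steps and the connecting arcs, use Lemma~\ref{lem:basic} and Proposition~\ref{prop:braid}(b) with $\Lambda=j_0^3$. Their total number of edges is at most
\[
Cj_0^2\bigl(\Lambda e^{-cj_0}+\Lambda^{-1}+o(1)\bigr)n\le Cn/j_0 .
\]
In particular $L\le Cn$, with $C$ independent of $w$ and $j_0$.

Call the step from $i$ to $i+1$ \emph{good} if it is faithful, it has at most $w^{1/10}$ edges, and the sampled configuration at time $i$ is adapted to $\Phi_{i,i'}$ for all $i<i'\le i+w$. By the moment bounds on $H$ and Lemma~\ref{lem:adapt}(1), at most $n/w^5$ steps are not good, provided that $w$ and then $j_0$ are large. By Cauchy--Schwarz and the last display, at most $n/w^2$ boundary edges lie outside good steps.

\smallskip\noindent\emph{Step 4: cutting into patches and cells.}
Apply Lemma~\ref{lem:cut} with $R=w^{1/10}$. By~\eqref{eq:end} there are now at most $Cn/w^2$ singular points. Give mass one to the first edge of each whole step, and assign the step to this edge. Cut into discs of mass at most $w_1$, and cut these further into discs of mass at most $w$.

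At each of the three scales $w'\in\{K^{10},w_1,w\}$, the numbers of discs, chords and runs are at most $C_0n/w'$, with $C_0$ absolute. So at most $C_0'n/M_0$ steps lie in a disc that has mass below $w'/M_0$, or more than $M_0$ runs or chords, with $C_0'$ absolute. We fix $M_0$ so that this loses at most $n/100$ steps in all. The remaining discs define pieces, patches and cells. The cells of a patch do not cross, because they are cut from a disc.

At most $Cn/w^2$ cells contain a singular point or a boundary edge outside the good steps. They cover at most $Cn/w$ steps. Over any other cell the bundle is trivial. For each of its runs $i+1,\dots,i'$, the configuration at time $i$ is adapted to $\Phi_{i,i'}$, and the labels at the two ends are $E$ and $\Phi_{i,i'}^{-1}E$ in the fiber at time $i$. Consecutive runs are separated only by chords and parts of good steps, of total length at most $Cw^{1/10}$. By Lemma~\ref{lem:adapt}(2), the cell is null when $w$ is large.

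Hence, in the mean, at least $0.9n$ steps lie in a null cell of a patch of a piece. It follows that at least $0.8n$ lie in null patches. Each step of the walk is covered at most once in the mean, so the null pieces cover at least $0.8n$ steps. This contradicts Lemma~\ref{lem:rare}, and therefore $\ell>0$.
\end{proof}

\subsection{What remains open}
One would like linear escape for every exhaustive Gaussian walk on every closed symplectic manifold. We have proved this only for the sphere.

On surfaces of positive genus the link spectral invariants are not quasimorphisms, so Lemma~\ref{lem:bound} is unavailable. In higher dimensions, including on $\CP^n$ with $n\ge2$, the diagonal of a symmetric product is no longer a divisor, and the braids of Section~\ref{sec:floer} have no direct counterpart. On the sphere we used the continuity of the law of the steps through Theorem~\ref{thm:gauss}. We do not know whether positive speed holds for every integrable law whose support generates a dense subgroup.

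\end{document}
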